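\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\CH}{\mathsf{CH}}
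\newcommand{\TC}{\mathsf{TC}^0}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Semi}{Semi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\lc}{lc}

\begin{document}
\title[The irreducibility problem for algebroid varieties]{Complexity of the irreducibility problem for algebroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of deciding whether an algebroid variety given by polynomial equations is irreducible: the problem is $\PSPACE$-complete in every characteristic. It is already $\PSPACE$-hard for reduced surfaces in three-space, and for surfaces with an isolated singularity. Curves behave differently. We give a closed formula for the number of branches of a plane curve in positive characteristic, and deduce that the branches of an algebroid curve of any embedding dimension and characteristic can be counted in the counting hierarchy. We also prove that membership in the value-semigroup of an irreducible algebroid curve is $\PSPACE$-hard.
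\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We fix a prime field $k$, that is, $\Q$ or $\F_p$, and write $K$ for its algebraic closure. Let $I$ be an ideal generated by polynomials $f_1,\dots,f_s\in k[\x]=k[x_1,\dots,x_r]$ which vanish at the origin. We call $K\ps{\x}/IK\ps{\x}$ an \emph{algebroid variety}. Its minimal primes are its \emph{branches}, and $b(I)$ denotes their number. The \emph{irreducibility problem} is to decide from $f_1,\dots,f_s$ whether $b(I)=1$. For a radical ideal $I$, this asks whether $IK\ps{\x}$ is prime. Our aim is to find the complexity of this problem.

For plane curves, there are the criteria of Abhyankar \cite{Ab}, Kuo \cite{Kuo}, and Garc\'ia Barroso and Gwo\'zdziewicz \cite{GG}, and there are polynomial-time algorithms \cite{Ch1}, \cite{Te}. Poteaux and Weimann \cite{PW} gave a quasi-linear test in zero or large characteristic. Shibuta \cite{Sh} solved the problem for reduced curves of any embedding dimension and characteristic. He combined a tropical criterion with an algorithm for value-semigroups, and proved termination without a complexity bound. In higher dimension, algorithms in characteristic zero are given in \cite{BHS} and, for hypersurfaces, in \cite{Ch2}.

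More is known about the complexity of global questions. Irreducible and connected components of complex varieties can be counted in polynomial space \cite{BS}, and connectedness is $\PSPACE$-hard \cite{Sc}. Recently the Nullstellensatz \cite{AGS} and the equidimensional decomposition \cite{AGOS} were placed in the counting hierarchy
\[
\CH=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots\subset\PSPACE .
\]
Our main theorem shows that the irreducibility problem for algebroid varieties cannot be placed there, unless $\CH=\PSPACE$. The input polynomials may be given by lists of terms or by circuits (Definition \ref{circuit}).

\begin{Main}[Theorems \ref{hard}, \ref{isolated} and \ref{upper}]\label{main1}
The irreducibility problem is $\PSPACE$-complete. More precisely, the following hold.
\begin{enumerate}
\item The number $b(I)$ is computable in polynomial space.
\item It is $\PSPACE$-hard to decide whether a polynomial $F\in k[x,y,z]$ given by a circuit is irreducible in $K\ps{x,y,z}$, even if $F$ is irreducible in $K[x,y,z]$. The problem is also $\PSPACE$-hard for reduced surfaces defined by $r-2$ equations of degree at most two in $r$ variables.
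\item The problem is $\PSPACE$-hard for surfaces which are smooth in a punctured neighbourhood of the origin. In particular, it is $\PSPACE$-hard to decide whether the link of an isolated complex surface singularity is connected.
\end{enumerate}
\end{Main}

Section 2 contains preliminaries. In Section 3, we give an irreducibility criterion for the power series
\[
(x^N-z^N)(y^N-z^N)-z^{2N+1}G(x,y,z)^2,
\]
where $G$ is homogeneous. Its factors correspond to the connected components of a bipartite graph determined by $G$, and this yields (2) and (3). Part (1) is proved in Section 6. In characteristic zero it follows from known algorithms of real algebraic geometry, and most of the work there concerns positive characteristic.

In Section 4, we show that dimension two is the smallest possible in Theorem \ref{main1}, again unless $\CH=\PSPACE$. We introduce the \emph{branch polynomial} of a plane curve in characteristic $p$. It is obtained from one power of the equation and one resultant, and its distinct roots correspond to the branches (Theorem \ref{formula}). Wild ramification is allowed, and no iteration over Newton polygons or blow-ups is needed.

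\begin{Main}[Theorem \ref{curves}]\label{main2}
The following hold.
\begin{enumerate}
\item For a nonzero polynomial $F\in k[x,y]$ written densely, $b(F)$ is computable in uniform $\TC$, that is, by threshold circuits of constant depth and polynomial size.
\item For algebroid curves of arbitrary embedding dimension, reduced or not, $b(I)$ is computable in polynomial time with an oracle in $\CH$.
\item Computing $b(I)$ is $\#\mathsf{P}$-hard for reduced complete intersection curves.
\end{enumerate}
\end{Main}

In Section 5, we treat the other problem solved in \cite{Sh}. Unless $\CH=\PSPACE$, it is strictly harder than the irreducibility problem for curves.

\begin{Main}[Theorem \ref{semigroup}]\label{main3}
Given polynomials generating a one-dimensional prime ideal $\p\subset K\ps{\x}$ and an integer $N$ in binary, it is $\PSPACE$-hard to decide whether $N$ lies in the value-semigroup of $K\ps{\x}/\p$.
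\end{Main}

\section{Branches and their computation}
\subsection{Definitions}
Let $V$ be the zero set of $I$. We also write $b(V)$ for $b(I)$, and $b(F)$ if $I=\langle F\rangle$. If $0\notin V$, we set $b(V)=0$. Normalization commutes with completion for varieties, so $b(V)$ is the number of points above the origin in the normalization of $V$. Consequently $b$ is additive over irreducible components and is unchanged by enlarging the algebraically closed ground field. It is also preserved by a finite birational map under which the origin is the only preimage of the origin.

For a nonzero polynomial $P$, we denote by $\lc_zP$ and $\tc_zP$ the coefficients of the highest and the lowest power of $z$ occurring in $P$. If $P$ is monic in $z$, then $\Res_z(P,H)=\prod H(\alpha)$, where $\alpha$ runs over the roots of $P$ with multiplicity. We call such a $P$ \emph{separable} if $\Res_z(P,P_z)\neq0$.

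\begin{Definition}\label{circuit}
A \emph{circuit} is a sequence of polynomials, each of which is specified as a variable, a product of two earlier members, or a $k$-linear combination of two earlier members.
\end{Definition}

A list of nonconstant terms with binary exponents becomes a circuit by repeated squaring. Conversely, we can introduce a new variable and an equation of degree at most two for each member of a circuit, and this does not change the algebroid variety. Thus circuits, lists of terms, and equations of degree at most two give equivalent forms of our problem. Hardness of decision problems refers to polynomial-time many-one reductions, unless stated otherwise.

If $\nu$ is the length of the input, \emph{exponential} means at most $2^{\nu^{O(1)}}$. A \emph{large} polynomial has $\nu^{O(1)}$ variables and exponential degree, and its coefficients are integers of exponential length or elements of a finite field of exponential cardinality. Its dense representation has exponential length. We use two standard facts about uniform Boolean circuits of exponential size. For threshold circuits of constant depth, the output bits are computable in $\CH$ (see \cite{ABKM}, \cite{AGS}). For circuits of polynomial depth, they are computable in polynomial space \cite{Bo}. The class $\TC$ is always taken to be logtime-uniform.

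\subsection{Operations in constant depth}
The method of the next lemma is due to Andrews and Wigderson \cite{AW}; see also \cite{AGS}.

\begin{Lemma}\label{operations}
Consider dense polynomials in a bounded number of variables, over $\Z$ or over a finite field whose cardinality is given in unary. The following are computable in $\TC$.
\begin{enumerate}
\item Iterated sums, iterated products, and exact quotients.
\item $\Res_z(P,H)$, for $P$ monic in $z$.
\item The number of distinct roots of $P\ne0$ as a polynomial in $z$.
\item The squarefree part of $P$, if $P$ is monic in $z$ and its absolutely irreducible factors are separable.
\end{enumerate}
For large polynomials, they are computable by uniform threshold circuits of constant depth and exponential size.
\end{Lemma}
\begin{proof}
(1) This is in \cite{HAB}. Several variables are handled by Kronecker substitution, and finite fields by lifting to polynomials over $\Z$. The same substitution applies to large polynomials. The other operations use (1) in a bounded number of rounds, as follows.

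(2) By lifting, we may work over $\Z$. Put $\hat P(w)=\prod(1-\alpha w)$. The power sums of the roots are the coefficients of $-w\hat P'/\hat P$, which we obtain from a truncated geometric series. They give $s_j=\sum H(\alpha)^j$ by linearity. The resultant is, up to sign, a coefficient of
\[
\prod(1-wH(\alpha))=\exp\Bigl(-\sum_{j\ge1}s_jw^j/j\Bigr).
\]

(3) Rescaling $z$ by $\lc_zP$, we may assume that $P$ is monic. Let $H_m$ be the remainder of $P(z+w)$ modulo $w^m$. It vanishes at $z=\alpha$ exactly when $\alpha$ has multiplicity at least $m$. Hence
\[
\tc_\e\Res_z\bigl(P,H_m+\e(T-z)\bigr),
\]
divided by its leading coefficient in $T$, is the factor $P_{\ge m}(T)$ of $P(T)$ formed by these roots with their multiplicities. Put $P_m=P_{\ge m}/P_{\ge m+1}$. The required number is $\sum_m(\deg_zP_m)/m$.

(4) Here $P_m=S_m^m$ for a monic polynomial $S_m$, and the squarefree part is $\prod S_m$. Write $m=p^am'$ with $p\nmid m'$; in characteristic zero put $m'=m$. The $m'$-th root of $\hat P_m$ is obtained by truncating $\sum_j\binom{1/m'}{j}(\hat P_m-1)^j$, whose binomial coefficients lie in $\Z[1/m']$. The $p^a$-th root is then taken term by term.
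\end{proof}

\subsection{Reduction to hypersurfaces}
We use Canny's perturbation of the resultant \cite{Ca}, in the higher-dimensional form which also appears in \cite{AGOS}.

Let $f_1,\dots,f_s$ have degree at most $D$ and zero set $V\ni0$. Assume that all components of $V$ through the origin have dimension $n$, where $0<n<r$, and put $m=r-n$. For $\lambda\in K^m$, let $g_i=\sum_j\lambda_i^jf_j$, and let $G_i(x_0,\x)$ be its homogenization of degree $D$. For linear forms $\ell_0,\dots,\ell_n$ in $\x$, put
\begin{multline*}
R_\lambda(\bu,z)=\tc_\e\Res(G_1+\e x_1^D,\dots,G_m+\e x_m^D,\\
\ell_0-zx_0,\ \ell_1-u_1x_0,\dots,\ell_n-u_nx_0).
\end{multline*}

\begin{Proposition}\label{projection}
Choose the entries of $\lambda,\lambda'$ and the coefficients of the $\ell_i$ at random from a finite subset of $K$ with at least $s(2D)^{cr}$ elements, where $c$ is a suitable absolute constant. With probability greater than $2/3$, the polynomials $R_\lambda$ and $R_{\lambda'}$ are defined, their irreducible factors are monic in $z$ up to constants and separable, and
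\[
b(V)=b(R_\lambda)+b(R_{\lambda'})-b(R_\lambda R_{\lambda'}).
\]
\end{Proposition}
\begin{proof}
For all but $sD^r$ values of $\lambda_i$, the polynomial $g_i$ vanishes on no component of $V(g_1,\dots,g_{i-1})$ which is not contained in $V$. For such choices, all components of $V(g_1,\dots,g_m)$ through the origin have dimension $n$, and they include the components of $V$ through the origin.

The forms $G_i+\e x_i^D$ define an $n$-dimensional cycle in $\PP^r$ over $K(\e)$. Let $Z$ be its limit at $\e=0$, and $X=|Z|\cap\A^r$. Then $X\subset V(g_1,\dots,g_m)$. Moreover, $X$ contains every $n$-dimensional component of this set, because all components of the total space of the family have dimension at least $n+1$. Define $Z'$ and $X'$ in the same way from $\lambda'$. After excluding $sD^r$ further values of $\lambda'_1$, every common component of $X$ and $X'$ lies in $V$. The common components through the origin are then exactly those of $V$. Hence
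\[
b(V)=b(X)+b(X')-b(X\cup X').
\]

We impose three conditions on the linear forms.
\begin{enumerate}[(a)]
\item The map $(\ell_1,\dots,\ell_n)\colon X\cup X'\to\A^n$ is finite, and generically \'etale on each component.
\item The form $\ell_0$ separates the points in the geometric generic fibre of this map, and the points in its fibre over $0$.
\item The forms $x_0,\ell_0,\dots,\ell_n$ have no common zero on $|Z|\cup|Z'|$.
\end{enumerate}
These follow from the nonvanishing of Chow forms of the parts at infinity, of a Jacobian determinant at one smooth point of each component, and of $O(D^{2r})$ linear expressions in $\ell_0$. All these conditions have degree $(2D)^{O(r)}$, so the Schwartz--Zippel lemma gives the stated probability.

With indeterminate linear forms, the lowest coefficient in $\e$ of the resultant is the Chow form of $Z$. By (c), its specialization has zero set $\pi(X)$, where $\pi=(\ell_1,\dots,\ell_n,\ell_0)$. In particular, it is nonzero and equals $R_\lambda$. By (a) and (b), $\pi$ is finite and birational from $X\cup X'$ onto its image, and only the origin maps to the origin. The assertions follow.
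\end{proof}

\section{Irreducibility criterion for algebroid surfaces}
\subsection{Surfaces attached to graphs}
\begin{Definition}\label{def graph}
Let $U\subset K$ be a set of $N\ge1$ elements, and let $G\in K[x,y,z]$ be homogeneous of degree $m$. We set
\[
P=\prod_{\alpha\in U}(x-\alpha z),\quad Q=\prod_{\beta\in U}(y-\beta z),\quad F_G=PQ-z^{2N+1}G^2 .
\]
The graph $\Gamma_G$ has the $2N$ linear factors of $PQ$ as vertices. Its edges join $x-\alpha z$ to $y-\beta z$ whenever $G(\alpha,\beta,1)\neq0$.
\end{Definition}

By the initial form of a power series we mean its homogeneous part of lowest degree.

\begin{Theorem}\label{graph}
The series $F_G$ is squarefree in $K\ps{x,y,z}$. Up to constants, the initial forms of its irreducible factors are the products of the vertices of the connected components of $\Gamma_G$. In particular, $F_G$ is irreducible in $K\ps{x,y,z}$ if and only if $\Gamma_G$ is connected.

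If $\Gamma_G$ has no isolated vertex, then $F_G$ is irreducible in $K[x,y,z]$.
\end{Theorem}
\begin{proof}
The initial form $PQ$ is squarefree. Hence so is $F_G$, and its irreducible factors define a partition of the vertices. Put $u=P(\xi,1)$, $v=Q(\eta,1)$ and $g=G(\xi,\eta,1)$. Then
\begin{equation}\label{chart}
z^{-2N}F_G(z\xi,z\eta,z)=uv-z^{2m+1}g^2 .
\end{equation}

First we show that adjacent vertices belong to the same factor. Suppose that $F_G=F_1F_2$, where $x-\alpha z$ divides the initial form of $F_1$ and $y-\beta z$ divides that of $F_2$. The series $z^{-\ord F_i}F_i(z\xi,z\eta,z)$ are nonunits of $K\ps{\xi-\alpha,\eta-\beta,z}$, and their product is \eqref{chart}. If $g(\alpha,\beta)\neq0$, then $u'=u/g^2$, $v$ and $z$ are coordinates of this ring, and \eqref{chart} is a unit times the irreducible series $u'v-z^{2m+1}$. Thus $g(\alpha,\beta)=0$.

Conversely, suppose that $PQ=f_1f_2$ with $f_1,f_2$ nonconstant, and that no edge joins a factor of $f_1$ to a factor of $f_2$. We claim that $z^NG\in\langle f_1,f_2\rangle$. This ideal is a complete intersection and hence unmixed, so it suffices to check the claim locally at each common zero of $f_1$ and $f_2$ in $\PP^2$. At a common zero $(\alpha:\beta:1)$, the two curves are transversal lines and $G$ vanishes. At $(0:1:0)$, they are given by coprime forms in $x,z$ whose degrees add up to $N$, and the ideal of two such forms contains $z^N$. The point $(1:0:0)$ is similar. This proves the claim.

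Write $z^NG=a_1f_1+a_2f_2$, where $a_i$ is zero or homogeneous of degree $N+m-\deg f_i$. Then
\[
F_G=(1-2za_1a_2)f_1f_2-za_1^2f_1^2-za_2^2f_2^2 .
\]
By Hensel's lemma, there is a series $\omega$ with constant term $1$ such that $\omega^2-(1-2za_1a_2)\omega+z^2a_1^2a_2^2=0$. Therefore
\[
\omega F_G=(\omega f_1-za_2^2f_2)(\omega f_2-za_1^2f_1).
\]
The term $za_2^2f_2$ is zero or has degree $\deg f_1+2m+1$, and symmetrically for $za_1^2f_1$. Thus the two factors have initial forms $f_1$ and $f_2$. This proves the first assertion.

If no vertex is isolated, then $uv$ and $g$ are coprime. By Eisenstein's criterion at a linear factor of $u$, the polynomial \eqref{chart} is irreducible. Hence $F_G$ is irreducible in $K[x,y,z,z^{-1}]$. Since $z\nmid F_G$, it is irreducible in $K[x,y,z]$.
\end{proof}

\begin{Example}
Let $\ch k\neq2$ and $U=\{1,-1\}$. For $G=x+y$, the graph consists of two disjoint edges. Thus $(x^2-z^2)(y^2-z^2)-z^5(x+y)^2$ has two branches, with tangent cones $(x-z)(y-z)$ and $(x+z)(y+z)$. For $G=x+y+2z$, the graph is a path and $F_G$ has one branch.
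\end{Example}

\subsection{Hardness of the irreducibility problem}
Let $E(a,a')$ be a Boolean circuit with inputs $a,a'\in\{0,1\}^n$ such that $E(a,a)=1$ for all $a$. Let $\Gamma(E)$ be the undirected graph on $\{0,1\}^n$ in which $a$ and $a'$ are adjacent if $E(a,a')=1$ or $E(a',a)=1$.

Connectedness of $\Gamma(E)$ is $\PSPACE$-hard \cite{LB}. We recall the reason. Add a clock to a deterministic polynomial-space machine, and send invalid or expired configurations to a rejecting one. This gives a polynomial-time map $\sigma$ of $\{0,1\}^n$ all of whose orbits end in one of two fixed points, \emph{yes} and \emph{no}. The edges $\{a,\sigma(a)\}$ form a graph with two components. After we join the initial configuration to \emph{no}, the graph is connected exactly when the machine accepts.

We encode bits by roots of unity, following Plaisted \cite{Pl}.

\begin{Theorem}\label{hard}
From $E$ one can construct in polynomial time a circuit for a polynomial $F\in k[x,y,z]$, irreducible in $K[x,y,z]$ and squarefree in $K\ps{x,y,z}$, such that $b(F)$ is the number of connected components of $\Gamma(E)$. Hence Theorem \ref{main1} (2) holds.
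\end{Theorem}
\begin{proof}
Let $l_1,\dots,l_n$ be the first $n$ primes different from $\ch k$. Let $N=\prod l_i$, and let $U$ be the group of $N$-th roots of unity. The binary length of $N$ is polynomial in $n$. Put
\[
\chi_i(x,z)=\frac1{l_i}\sum_{j=0}^{l_i-1}x^{jN/l_i}z^{N-jN/l_i}.
\]
For $\alpha\in U$, the value $\chi_i(\alpha,1)$ is $1$ if $\alpha^{N/l_i}=1$, and is $0$ otherwise. By the Chinese remainder theorem, the resulting map $\chi\colon U\to\{0,1\}^n$ is surjective.

We may assume that $E$ uses only negations and binary conjunctions. We attach a homogeneous polynomial to each gate. The inputs receive $\chi_i(x,z)$ and $\chi_i(y,z)$. A conjunction receives the product of its arguments. The negation of $H$ receives $z^h-H$, where $h$ is the formal degree of $H$. All formal degrees have polynomial binary length. Thus the output $G$ has a circuit of polynomial size, and
\[
G(\alpha,\beta,1)=E(\chi(\alpha),\chi(\beta))\qquad(\alpha,\beta\in U).
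\]
Since $E(a,a)=1$, no vertex of $\Gamma_G$ is isolated, and all vertices with the same value of $\chi$ lie in one component. Hence the components of $\Gamma_G$ correspond to those of $\Gamma(E)$. As $P=x^N-z^N$ and $Q=y^N-z^N$, the polynomial $F=F_G$ has a circuit of polynomial size, and Theorem \ref{graph} applies.

Replacing the circuit by equations, as explained after Definition \ref{circuit}, we obtain $r-2$ equations of degree at most two in $r$ variables.
\end{proof}

The surface $F=0$ is singular along many lines. We can separate the sheets along all of them with two more variables.

\begin{Theorem}\label{isolated}
From $E$ one can construct in polynomial time circuits for five polynomials in five variables with the following properties. The scheme $X'$ which they define is smooth of dimension two in a punctured neighbourhood of the origin, and $b(X')$ is the number of connected components of $\Gamma(E)$.
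\end{Theorem}
\begin{proof}
We keep the notation of the last two proofs.

\emph{Step 1.} We construct circuits for forms $a_1,a_2$ of degree $2m$ such that
\begin{equation}\label{certificate}
z^NG(z^m-G)=a_1P+a_2Q .
\end{equation}
We do this for every gate, by induction, and describe the construction at $z=1$. For an input gate, $g(1-g)$ is a polynomial of degree less than $2l_i$ in $\xi^{N/l_i}$ or $\eta^{N/l_i}$, and we divide it by $u$ or $v$. A negation does not change $g(1-g)$. For a conjunction we use
\[
g_1g_2(1-g_1g_2)=g_2^2\cdot g_1(1-g_1)+g_1\cdot g_2(1-g_2).
\]
Each gate adds polynomially many members to the circuit, including the powers of $z$ needed for homogeneity.

\emph{Step 2.} Let $X\subset\A^4$ be given by
\[
zw=xy,\qquad w^N-x^N-y^N+z^N=z^{N+1}G^2 .
\]
These equations imply $F=0$. The projection $X\to V(F)$ is finite, it is an isomorphism over $z\neq0$, and $X\cap\{z=0\}$ is a curve. Put $B=(z^m-G)^2-2za_1a_2$. By \eqref{certificate},
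\begin{equation}\label{quadratic}
(z^m-G)^2F=BPQ-za_1^2P^2-za_2^2Q^2 .
\end{equation}
Let $\omega$ be a new variable, and let $X'\subset X\times\A^1$ be defined by the $2\times2$ minors of
\[
\begin{pmatrix}\omega&za_1^2&Q\\ za_2^2&B-\omega&P\end{pmatrix}.
\]
One minor is monic in $\omega$ up to sign, so $X'\to X$ is finite. Where $P$ or $Q$ is invertible, one minor determines $\omega$, and the others vanish by \eqref{quadratic}. Thus $X'\to X$ is an isomorphism outside $X\cap\{P=Q=0\}$. This set consists of the origin and the lines spanned by $(\alpha,\beta,1,\alpha\beta)$ with $\alpha,\beta\in U$ and $g(\alpha,\beta)=0$. The origin is the only point of $X'$ above the origin of $\A^3$.

\emph{Step 3.} Blow up the vertex of the cone $zw=xy$. We obtain a smooth threefold with exceptional divisor $\PP^1\times\PP^1$. The strict transform $\hat X$ of $X$ meets this divisor in the reduced curve $(U\times\PP^1)\cup(\PP^1\times U)$. Since the blow-up is proper, it suffices to find a neighbourhood of each point of this curve over which $X'$ is a smooth surface, off the exceptional divisor.

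Near a smooth point of the curve, $\hat X$ is smooth and the lines of Step 2 are absent. Near a node $(\alpha,\beta)$, the equation of $\hat X$ is \eqref{chart}. If $g(\alpha,\beta)=1$, it has an isolated singularity there, and the lines are again absent.

Suppose that $g(\alpha,\beta)=0$. Put $\e=z^{2m+1}$, and let a bar denote division by $z^{2m}$. For $z\neq0$, the minors are equivalent to those of
\[
\begin{pmatrix}\bar\omega&\e\bar a_1^2&v\\ \e\bar a_2^2&\bar B-\bar\omega&u\end{pmatrix},
\qquad \bar B=(1-g)^2-2\e\bar a_1\bar a_2 .
\]
These minors are polynomials in $\xi,\eta,z,\bar\omega$. Since $1-g$ is a unit at the node, they imply the equation of $\hat X$ by \eqref{quadratic}. They define a scheme finite over a neighbourhood of the node in $\hat X$, with two points $\bar\omega=0,1$ above the node. At $\bar\omega=1$, its ideal is generated by
\[
\bar\omega u-\e\bar a_2^2v,\qquad \bar\omega(\bar B-\bar\omega)-\e^2\bar a_1^2\bar a_2^2,
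\]
which have independent linear parts. The point $\bar\omega=0$ is symmetric. By finiteness, this scheme is a smooth surface over a neighbourhood of the node.

Thus $X'$ is a smooth surface in a punctured neighbourhood of the origin. In particular, $X'_{\rm red}\to V(F)$ is finite and birational near the origin, and $b(X')=b(F)$.
\end{proof}

Over $\C$, the branches of an isolated surface singularity correspond to the connected components of its link. This gives Theorem \ref{main1} (3).

\section{Branches of algebroid curves}
\subsection{The branch polynomial}
In this subsection, $\ch K=p>0$. Let $F\in K[x,y]$ be monic of degree $d$ in $y$ and separable, with $F(0,0)=0$.

\begin{Definition}\label{def theta}
Choose $N\ge0$ such that $x^N$ lies in the ideal $\langle F,F_y\rangle$ of $K\ps{x}[y]$, for instance $N=\ord_x\Res_y(F,F_y)$. Choose a power $q=p^e>Nd$. There are unique polynomials $h_{ij}\in K[x,y]$ such that
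\[
x^NF^{q-1}=\sum_{0\le i,j<q}x^iy^jh_{ij}^q .
\]
With new variables $\lambda,\mu,S,T$, put $h_\lambda=\sum\lambda^{iq+j}h_{ij}$. We call
\[
\Theta_F=\lc_S\tc_x\Res_y\bigl(F,\ (T+Sy)h_\lambda-h_\mu\bigr)\in K[\lambda,\mu][T]
\]
the \emph{branch polynomial} of $F$.
\end{Definition}

The proof below shows that the $h_{ij}$ generate the conductor. This is an effective form of the known relation between Frobenius and adjoint ideals; compare \cite{Ta}. Dao, Maddox and Pandey \cite{DMP} count branches by Frobenius in another way, using tight closure.

\begin{Theorem}\label{formula}
The resultant in Definition \ref{def theta} is nonzero, and $b(F)$ is the number of distinct roots of $\Theta_F$ in an algebraic closure of $K(\lambda,\mu)$. In particular, $F$ is irreducible in $K\ps{x,y}$ if and only if $\Theta_F$ has exactly one distinct root.
\end{Theorem}
\begin{proof}
Let $A=K\ps{x}[y]/\langle F\rangle$, and let $\prod_PK\ps{t_P}$ be its normalization. Put $e_P=\ord_{t_P}x\le d$. The branches at the origin correspond to the points $P$ with $y(P)=0$. Set
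\[
\eta=dx/F_y,\qquad\Omega=\prod_PK\ps{t_P}\,dt_P .
\]
The trace dual over $K\ps{x}$ of the normalization is $\Omega/dx$, and that of $A$ is $F_y^{-1}A$. Hence $\Omega\subset A\eta$. By the choice of $N$, we also have $x^NA\eta\subset A\,dx\subset\Omega$. Thus
\[
x^N\Omega\subset x^NA\eta\subset\Omega .
\]
The $e$-th power of the Cartier operator $C$ is given on each factor by
\[
C^e\Bigl(\sum a_it_P^i\,dt_P\Bigr)=\sum a_{qi+q-1}^{1/q}t_P^i\,dt_P .
\]
Since $Ne_P\le q-1$, it maps both $x^N\Omega$ and $\Omega$ onto $\Omega$. Therefore $C^e(x^NA\eta)=\Omega$.

For a polynomial $g=\sum_{0\le i,j<p}x^iy^jg_{ij}^p$, put $\Phi(g)=g_{p-1,p-1}$. The formula of St\"ohr and Voloch (\cite{SV}, Theorem 1.1) states that
\[
C(h\eta)=\Phi(F^{p-1}h)\,\eta\qquad(h\in K[x,y])
\]
if $F$ is an irreducible polynomial. It extends to our $F$. Indeed, if $F=GH$ with $G$ irreducible, then $h\eta=H^{-p}\cdot hH^{p-1}dx/G_y$ on $G=0$, and we apply the formula to $G$. By iteration, $C^e(h\eta)=\Phi^e(F^{q-1}h)\eta$. In particular,
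\[
C^e(x^{N+i}y^j\eta)=h_{q-1-i,\,q-1-j}\,\eta\qquad(0\le i,j<q).
\]
The monomials $x^iy^j$ with $0\le i,j<q$ generate $A$ as a module over its subring of $q$-th powers. Hence
\begin{equation}\label{generate}
\Omega=\sum_{i,j}A\,h_{ij}\eta .
\end{equation}

Write $h_\lambda\eta=(c_P(\lambda)+O(t_P))\,dt_P$ with $c_P\in K[\lambda]$. By \eqref{generate}, every $c_P$ is nonzero. An element of $A$ takes the same value at all $P$ with $y(P)=0$. Thus \eqref{generate} also shows that the vectors of constant terms of the $h_{ij}\eta$ at these points span $K^{b(F)}$. In other words, the $c_P$ with $y(P)=0$ are linearly independent over $K$.

The norm of $c+O(t_P)$ over $K\ps{x}$ is $c^{e_P}+O(x)$, and the resultant is the product of the norms. Hence the resultant is nonzero, and its lowest coefficient in $x$ is a nonzero constant times
\[
\prod_P\bigl((T+Sy(P))c_P(\lambda)-c_P(\mu)\bigr)^{e_P}.
\]
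Consequently $\Theta_F$ is a nonzero element of $K[\lambda]$ times
\[
\prod_{y(P)=0}\bigl(Tc_P(\lambda)-c_P(\mu)\bigr)^{e_P}.
\]
The roots $c_P(\mu)/c_P(\lambda)$ are distinct, since no two of these $c_P$ are proportional.
\end{proof}

\begin{Example}
Let $p=2$ and $F=y^2+xy+x^3$. We may take $N=1$ and $q=4$. Expanding $xF^3$, we find $h_\lambda\equiv a(\lambda)x+a'(\lambda)y$ modulo $\langle x,y\rangle^2$, where $a=\lambda^3+\lambda^{10}+\lambda^{14}$ and $a'=\lambda^6+\lambda^9+\lambda^{12}$. With $c=a+a'$, we obtain
\[
\Theta_F=(Ta(\lambda)-a(\mu))(Tc(\lambda)-c(\mu)).
\]
Thus $F$ has two branches.
\end{Example}

\subsection{Algorithm for counting branches of curves}
To treat characteristic zero, we use the classical good reduction of Puiseux series.

\begin{Lemma}\label{reduction}
Let $F\in\Z[x,y]$ be monic of degree $d$ in $y$ and separable, with $F(0,0)=0$. Let $p>d$ be a prime dividing neither $\tc_x\Res_y(F,F_y)$ nor $\tc_yF(0,y)$. Then $F\bmod p$ is separable, and $b(F\bmod p)=b(F)$.
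\end{Lemma}
\begin{proof}
Let $W$ be the ring of Witt vectors of $\overline{\F}_p$. The discriminant of $F$ is a power of $x$ times a unit of $W\ps{x}$. Thus $F$ defines a finite \'etale cover of $\Spec W\ps{x}[1/x]$, tamely ramified along $x=0$. By Abhyankar's lemma (\cite{SGA1}, XIII, 5.3), it splits after adjoining $x^{1/e}$ for some $e$ prime to $p$. The roots $\phi_1,\dots,\phi_d$ of $F$ therefore lie in $W\ps{x^{1/e}}$.

By the two hypotheses, the $\phi_i$ remain distinct modulo $p$, and each $\phi_i(0)$ is zero or a unit. In both characteristics, the branches at the origin are the orbits of the group of $e$-th roots of unity on the roots with zero constant term. Reduction modulo $p$ identifies these orbits.
\end{proof}

\begin{Algorithm}[Counting the branches of a plane curve]\label{plane}
Let $k'$ be $\Q$ or a finite field whose cardinality is given in unary.

\noindent{\bf Input:} $F\in k'[x,y]$, monic in $y$, with $F(0,0)=0$ and with separable absolutely irreducible factors.

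\noindent{\bf Output:} $b(F)$.
\begin{enumerate}[1:]
\item If $k'=\Q$, rescale $y$ and $F$ so that $F$ is monic over $\Z$.
\item Replace $F$ by its squarefree part.
\item If $k'=\Q$, reduce $F$ modulo the least prime allowed in Lemma \ref{reduction}.
\item Compute $\Theta_F$, with $N=\ord_x\Res_y(F,F_y)$ and the least possible $q$.
\item Return the number of distinct roots of $\Theta_F$.
\end{enumerate}
\end{Algorithm}

\begin{Theorem}\label{curves}
Algorithm \ref{plane} is correct and runs in $\TC$, and the three assertions of Theorem \ref{main2} hold.
\end{Theorem}
\begin{proof}
Correctness follows from Theorem \ref{formula} and Lemma \ref{reduction}. The two integers in Lemma \ref{reduction} have polynomial length. Hence the prime in Line 3 is polynomially bounded, and it is found by testing all candidates in parallel. Thus $N$ and $q$ are polynomially bounded too, and Lemma \ref{operations} applies to every line.

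(1) Let $F\ne0$ have total degree $d$, with $F(0,0)=0$. For all but $d$ values of $c$, the polynomial $F(x+cy,y)$ is monic in $y$ up to a constant. For each irreducible factor $G$ of $F$ over $K$, at most one $c$ satisfies $cG_x+G_y=0$. Hence all but $2d$ values of $c$ give a valid input for Algorithm \ref{plane}. We try $4d+1$ values in parallel and return the majority answer. If $k$ is finite, we take these values in an extension of polynomial cardinality, found by exhaustive search.

(2) We may assume that $r\ge2$ and that the equations have degree at most two. Apply Proposition \ref{projection} with $n=1$. The random choices have polynomial length; if $k$ is finite, they lie in an extension of polynomial degree. By \cite{AGS}, the multivariate resultant is computed over $\Z$ by uniform circuits of constant depth and exponential size. Together with Lemma \ref{operations}, this gives the large bivariate polynomials $R_\lambda$, $R_{\lambda'}$ and their product by threshold circuits of the same kind. We normalize them to be monic and apply Algorithm \ref{plane}. The whole computation has constant depth and exponential size, so its output bits are computable in $\CH$. A majority vote over the random choices adds one level of the hierarchy.

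(3) Let $E$ be a Boolean circuit on $n$ inputs. Attach $x_1,\dots,x_n$ to its inputs and proceed as in the proof of Theorem \ref{hard}. This gives a form $G(x_1,\dots,x_n,z)$ of some degree $m\ge1$ with $G(az,z)=E(a)z^m$ for $a\in\{0,1\}^n$. Consider
\[
I=\langle x_1^2-x_1z,\dots,x_n^2-x_nz,\ y^2-Gy-z^{2m+1}\rangle .
\]
Its algebroid variety is free over $K\ps{z}$. After inverting $z$, it is the product over all $a$ of the algebras $K((z))[y]/\langle y^2-E(a)z^my-z^{2m+1}\rangle$. Such an algebra is a field if $E(a)=0$, and a product of two fields if $E(a)=1$. Thus the curve is reduced, and $b(I)=2^n+\#\{a\mid E(a)=1\}$.
\end{proof}

\begin{Remark}
Curves and surfaces also differ for dense input. Let $k=\Q$ and $U=\{1,\dots,N\}$. By Lagrange interpolation and Lemma \ref{operations}, any bipartite graph on $N+N$ vertices can be turned in $\TC$ into a polynomial $F_G$ of degree $O(N)$ with this graph. Graph connectedness is hard for logarithmic space $\mathsf{L}$, by the argument recalled before Theorem \ref{hard}. Hence, unless $\TC=\mathsf{L}$, irreducibility in $K\ps{x,y,z}$ has no criterion using a bounded number of rounds of the operations in Lemma \ref{operations}.
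\end{Remark}

\section{Value-semigroups of irreducible algebroid curves}
Let $\p\subset K\ps{\x}$ be a one-dimensional prime ideal, and let $K\ps{\sigma}$ be the normalization of $A=K\ps{\x}/\p$. The \emph{value-semigroup} is $\Semi(\p)=\{\ord_\sigma a\mid 0\neq a\in A\}$.

The simulation of machines by binomials is standard; see \cite{Ma} for ideals and \cite{Ka} for subalgebras. Here it has to take place in a one-dimensional domain with polynomially many defining equations.

\begin{Theorem}\label{semigroup}
For each language in $\PSPACE$, one can compute in polynomial time from an input word an integer $N$ and polynomials over $k$ generating a one-dimensional prime ideal $\p$, such that $N\in\Semi(\p)$ if and only if the word lies in the language.
\end{Theorem}
\begin{proof}
Take a deterministic one-tape machine for the language. Its configurations are the words $c=c_1\cdots c_n$ of a polynomial length $n$ over a finite alphabet $\Sigma$ in which exactly one letter carries the head and the state. A step rewrites two adjacent letters. A configuration is accepting if it contains a letter carrying the accepting state, and then it has no successor. Let $c^0$ be the initial configuration.

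\emph{Step 1: a monomial curve.} Assign the first $n|\Sigma|$ primes $l_{i,a}$ to the pairs $(i,a)\in\{1,\dots,n\}\times\Sigma$, in such a way that for each $i$ the least $l_{i,a}$ occurs at $a=c^0_i$. Put $L=\prod l_{i,a}$ and $w_{i,a}=L/l_{i,a}$. Let $B\subset K\ps{t}$ be the complete subalgebra generated by the $x_{i,a}=t^{w_{i,a}}$.

Every integer has a unique expression
\[
\sum e_{i,a}w_{i,a}+eL,\qquad 0\le e_{i,a}<l_{i,a},\quad e\in\Z .
\]
It is computable by the Chinese remainder theorem, and the integer is the order of a monomial in the $x_{i,a}$ exactly when $e\ge0$. It follows that $B$ is defined by the equations $x_{i,a}^{l_{i,a}}=x_{j,a'}^{l_{j,a'}}$. It also follows that $\x^c=\prod_ix_{i,c_i}$ is the only monomial of order $w(c)=\sum_iw_{i,c_i}$. By the choice of the primes, $M_0=w(c^0)$ is larger than $w(c)$ for every $c\neq c^0$.

\emph{Step 2: an ideal.} Let $J\subset B$ be generated by the binomials
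\[
x_{i,a_1}x_{i+1,a_2}-x_{i,a_1'}x_{i+1,a_2'}
\]
for all positions $i$ and all rules $a_1a_2\to a_1'a_2'$, and by the $x_{i,a}$ for all accepting letters $a$. We claim that $J$ contains an element of order $M_0$ if and only if the machine accepts.

If it accepts, then $\x^{c^0}\in J$. Suppose that it does not. Let $\mathcal C$ be the set of configurations from which it does not accept, and let $\psi\colon B\to K$ be the sum of the coefficients of $t^{w(c)}$ for $c\in\mathcal C$. Consider a monomial multiple of a generator of $J$ with a term of order $w(c)$, where $c\in\mathcal C$. By Step 1, this term is $\pm\x^c$. Hence the generator is a binomial, and the other term is $\mp\x^{c'}$, where $c'$ is a successor or a predecessor of $c$. Since the machine is deterministic, $c'\in\mathcal C$. Thus $\psi$ vanishes on all monomial multiples of the generators, and by continuity on $J$. On a series of order $M_0$, however, $\psi$ is the coefficient of $t^{M_0}$. This proves the claim.

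\emph{Step 3: a domain.} Denote the generators of $J$ by $g_2,\dots,g_{d-1}$, and put $g_1=0$. Let $t=\sigma^d$ and $M=n|\Sigma|L>M_0$. By Step 1, both $\e=t^M$ and $\e t$ are explicit nonconstant monomials in the $x_{i,a}$. Set
\[
z_j=\e^3(g_j\sigma+\e\sigma^j)\quad(1\le j<d),\qquad A=B+\sum_jBz_j\subset K\ps{\sigma}.
\]
The elements $1,z_1,\dots,z_{d-1}$ are linearly independent over $K((t))$, so they form a basis of the $B$-module $A$. We have $\e^5\sigma^j=\e z_j-g_jz_1$ for $1\le j<d$. Multiplying by $\e$ or $\e t$, we express $\e^6\sigma^j$ in this basis for all $0\le j<2d$. Hence
\[
z_iz_j=\e^6\bigl(g_ig_j\sigma^2+\e g_i\sigma^{j+1}+\e g_j\sigma^{i+1}+\e^2\sigma^{i+j}\bigr)
\]
is an explicit combination of $1,z_1,\dots,z_{d-1}$ with coefficients in the maximal ideal of $B$. Thus $A$ is a domain, and its normalization is $K\ps{\sigma}$.

In the power series ring in the $x_{i,a}$ and $z_j$, let $\p$ be generated by these multiplication rules and the equations of $B$. They are computable in polynomial time. By Nakayama's lemma for complete modules, the quotient by $\p$ is generated over $B$ by $1,z_1,\dots,z_{d-1}$. It is therefore isomorphic to $A$.

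Finally, put $N=d(3M+M_0)+1$, which is less than $4dM$. An element $a_0+\sum a_jz_j$ of $A$ is congruent to
\[
a_0+\e^3\sigma\sum_ja_jg_j\pmod{\sigma^{4dM}}.
\]
The exponents of $\sigma$ in the two summands are congruent to $0$ and $1$ modulo $d$, respectively. Hence $A$ has an element of order $N$ in $\sigma$ if and only if $J$ has an element of order $M_0$ in $t$. Step 2 completes the proof.
\end{proof}

\section{Algorithm for counting branches in polynomial space}
\subsection{Hypersurfaces}
Let $F(\bu,z)$ be monic in $z$ and separable, with $F(0)=0$, where $\bu=(u_1,\dots,u_n)$. We begin with a form of the local Bertini theorem.

\begin{Lemma}\label{bertini}
Assume $n\ge2$. Let $\tau_1,\tau_2$ be two vectors of $n$ indeterminates, let $L$ be an algebraic closure of $K(\tau_1,\tau_2)$, and put $F^*=F(x\tau_1+y\tau_2,z)\in L[x,y,z]$. Then $F^*$ is separable and $b(F^*)=b(F)$.
\end{Lemma}
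\begin{proof}
The discriminant of $F$ remains nonzero under the substitution. Let $\tilde X$ be the normalization of $V(F)$, which is finite over $\A^n$. Let $Y_0$ be its pullback to the plane $\A^2$ over $K(\tau_1,\tau_2)$, and put $Y=Y_0\otimes L$.

The map $\A^{2n}\times(\A^2\setminus0)\to\A^n$ given by $x\tau_1+y\tau_2$ is smooth. Hence $Y_0$ is normal over $\A^2\setminus0$, and $Y$ is geometrically unibranch there. As $Y$ is cut out in $\tilde X_L$ by $n-2$ equations, all its components dominate $\A^2$. The finite map $Y\to V(F^*)$ is an isomorphism off the discriminant. Therefore the normalization $\tilde Y$ of $V(F^*)$ is also that of $Y_{\rm red}$, and $\tilde Y\to Y$ is a universal homeomorphism over $\A^2\setminus0$.

There are $b(F)$ points of $Y$ above the origin of $\A^3$. Let $P$ be one of them. Its completed local ring is a quotient of a complete local domain of dimension $n$ by $n-2$ elements. By Grothendieck's connectedness theorem (\cite{SGA2}, XIII, 2.1), the punctured spectrum of such a ring is connected. It is homeomorphic to the disjoint union of the punctured spectra of the completed local rings of $\tilde Y$ at the points above $P$. Thus exactly one point lies above $P$.
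\end{proof}

\begin{Proposition}\label{hypersurface}
If $F$ is a large polynomial, then $b(F)$ is computable from $F$ by uniform Boolean circuits of exponential size and polynomial depth.
\end{Proposition}
\begin{proof}
\emph{Characteristic zero.} For small $\e>0$, the preimage of the open ball of radius $\e$ in the normalization of $V(F)\subset\C^{n+1}$ has $b(F)$ connected components, by the local conic structure. Each is a connected normal space, and so remains connected after a nowhere dense analytic subset is removed. Thus $b(F)$ is the number of connected components of the semialgebraic set
\[
\{F=0,\quad F_z\neq0,\quad \|\bu\|^2+|z|^2<\e^2\}.
\]
We may take $\e$ to be infinitesimal. By \cite{HRS}, the components of a semialgebraic set over a real closed field, given in $n'$ variables by polynomials whose degrees add up to $D$, are found by uniform arithmetic networks of size $D^{n'^{O(1)}}$ and depth $(n'\log D)^{O(1)}$. We run this network over the ordered ring $\Z[\e]$. Its depth is polynomial, so all intermediate values are large polynomials in $\e$. The sign of such a value is that of its lowest nonzero coefficient. Hence the Boolean depth is polynomial as well.

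\emph{Characteristic $p$.} For $n=1$ we use Algorithm \ref{plane}. For $n\ge2$ we replace $F$ by $F^*$, using Lemma \ref{bertini}. Its coefficients lie in $k'[\tau_1,\tau_2]$ for a finite field $k'$. Let $D\ge2$ bound its degree in $x,y,z$, and put $d=\deg_zF$ and $\Delta=\Res_z(F,F_z)$. Let $\tilde A$ be the normalization of $A=L[x,y,z]/\langle F\rangle$, and let $q$ be the least power of $p$ greater than $D^3$. Then
\begin{equation}\label{closure}
\Delta\tilde A=\{a\in A\mid a^q\in\Delta^{q-1}A\}.
\end{equation}
The argument is that of Singh and Swanson \cite{SS}. The inclusion from left to right follows from $\Delta\tilde A\subset A$. Conversely, let $a$ lie in the right side, and let $v$ be the valuation of a height one prime of $\tilde A$. Then $qv(a)\ge(q-1)v(\Delta)$ and $v(\Delta)\le d\deg\Delta<q$. Hence $v(a)\ge v(\Delta)$, and $a/\Delta\in\tilde A$.

Since $L$ is perfect, the $q$-th powers in $A$ are the sums $\sum_{i<d}c_iz^{iq}$ with $c_i\in L[x^q,y^q]$. The ring $A$ is free of rank $dq^2$ over $L[x^q,y^q]$. Thus
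\[
\sum_{i<d}c_iz^{iq}=\Delta^{q-1}a'
\]
is a homogeneous linear system over this polynomial ring in two variables, in the unknowns $c_i$ and the coordinates of $a'\in A$. Its size and the degrees of its entries are $D^{O(1)}$, as $p$ is fixed. By Hermann's bound (see \cite{Se}), its module of solutions is generated in degree $D^{O(1)}$. The solutions up to this degree form the kernel of a matrix of size $D^{O(1)}$ over $k'[\tau_1,\tau_2]$. Parallel linear algebra \cite{BGH}, \cite{Mu} gives in polynomial depth a basis of this kernel whose entries are large polynomials. By \eqref{closure}, we obtain elements $a_1^q,\dots,a_m^q$ such that the $w_j=a_j/\Delta$ generate $\tilde A$ as an $L[x,y]$-module.

Now compute
\[
\Delta^{-qd}\Res_z\Bigl(F,\ \Delta^q(T+Sz)-\sum_j\lambda^ja_j^q\Bigr).
\]
This is the norm of the integral element $T+Sz-\sum\lambda^jw_j^q$, so it is a polynomial. The ring $\tilde A\otimes_{L[x,y]}L\ps{x,y}$ is a product of complete local domains, one for each point $P$ above $x=y=0$. Let $e_P\ge1$ be their ranks. The value of the norm at $x=y=0$ is
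\[
\prod_P\Bigl(T+Sz(P)-\sum_j\lambda^jw_j(P)^q\Bigr)^{e_P}.
\]
Taking the leading coefficient in $S$ leaves the factors with $z(P)=0$. The $w_j$ separate these points, so the number of distinct roots in $T$ is $b(F)$. Lemma \ref{operations} performs these last steps.
\end{proof}

\subsection{Main algorithm}
We use the theorem of Giusti and Heintz \cite{GH}. Over an infinite perfect field, equations for the equidimensional parts of $V$, exponential in number and degree, are computed by uniform arithmetic networks of exponential size and polynomial depth. The computation consists of linear algebra and needs no factorization. If $k$ is finite, its auxiliary constants are taken in an extension of exponential cardinality.

\begin{Algorithm}[Counting the branches of an algebroid variety]\label{general}
\mbox{}

\noindent{\bf Input:} $f_1,\dots,f_s\in k[\x]$ of degree at most two, vanishing at the origin.

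\noindent{\bf Output:} $b(V)$, where $V$ is their zero set.
\begin{enumerate}[1:]
\item For each $n$, compute equations for the union $V_n$ of the $n$-dimensional components of $V$. Discard $V_n$ if $0\notin V_n$.
\item If $V_0$ or $V_r$ remains, return $1$.
\item For each remaining $V_n$ and each choice of the parameters in Proposition \ref{projection}, compute the squarefree parts of $R_\lambda$, $R_{\lambda'}$ and $R_\lambda R_{\lambda'}$.
\item Count their branches by Proposition \ref{hypersurface}. Let $b_n$ be the majority value of $b(R_\lambda)+b(R_{\lambda'})-b(R_\lambda R_{\lambda'})$.
\item Return $\sum b_n$.
\end{enumerate}
\end{Algorithm}

\begin{Theorem}\label{upper}
Algorithm \ref{general} computes $b(V)$ in polynomial space.
\end{Theorem}
\begin{proof}
We have $b(V)=\sum b(V_n)$, and $b_n=b(V_n)$ by Proposition \ref{projection}. The parameters in Line 3 have polynomial length. By Macaulay's formula, the resultant is the constant term of a quotient of the characteristic polynomials of two matrices of exponential size \cite{Ca}. It is therefore computed in polynomial depth. After rescaling $z$ as in Algorithm \ref{plane}, the squarefree parts are given by Lemma \ref{operations}. Thus each line is performed by uniform circuits of exponential size and polynomial depth, and their composition runs in polynomial space.
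\end{proof}

Together with Theorems \ref{hard} and \ref{isolated}, this proves Theorem \ref{main1}.

\end{document}
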